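# Modification rules and stabilizer groups for branchings induced by plethysm

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive modification rules for the formal characters $((\lambda))$ of the subgroups $H_\pi$ of $GL(n)$ that fix a tensor of Young symmetry type $\pi$. One closed formula, valid for all $\pi$ and $n$, reduces every formal character to those with at most $n$ rows. It has a counterpart for Littlewood complexes, and the remaining relations are determined for each tensor. For $d=|\pi|\ge3$ we also evaluate almost all formal characters of large weight $N$ asymptotically. The leading term depends on a group element only through its trace. At the identity it oscillates in sign, with amplitude $N!^{1/2-1/d}e^{O(N)}$, so no rule of the classical one-term kind can exist. Finally, for every $\pi$ with $d\ge3$ and every complex linear algebraic group $G$, we construct a tensor of type $\pi$ with stabilizer $G\times\mathbb Z_d$. Examples are tabulated for $H_{1^3}$. The individual homology groups of the Littlewood complexes are bounded but not determined.

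## 1 Introduction

Littlewood [1] expressed the characters of $O(n)$ and $Sp(n)$ as symmetric functions that do not depend on $n$. When a partition is too long for the dimension, the corresponding function is either zero or, up to sign, one irreducible character. The rules that identify it are due to Newell [2], King [3], and Koike and Terada [4]. Sam, Snowden and Weyman [5] explained them through the homology of Koszul complexes, and Ryba [6] treated similar complexes for symmetric groups.

Fauser, Jarvis, King and Wybourne [7] extended the stable theory to the stabilizer $H_\pi$ of a tensor of any symmetry type. They found formal characters, a branching rule and a product rule. They obtained modification rules only for $\pi=(1^3)$, $n=3,4$ and at most four rows. A complete set is asked for in [7, 8], already for $H_{1^3}(4)$. They also raised the question of which groups arise, after observing that some are not reductive. The formal characters were later realized by vertex operators [9]. Snowden [10] developed a stable representation theory for such tensors and asked for the derived specializations of its simple objects, which is the modification problem at the level of representations.

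We answer the question about characters and the question about groups, over $\mathbb C$.

Section 2 fixes notation. Section 3 contains the general modification rule (Main Theorem i), the relations that depend on the tensor, and the homological form of the rule. The method there is the Kempf–Lascoux–Weyman technique [11], which was applied to the classical cases in [5].

Section 4 gives the asymptotic formula (Main Theorem ii). It combines a saddle point estimate with Kerov's central limit theorem [12]. The comparison of a character with the regular one in mean square follows an idea of Adin and Frumkin [13].

Section 5 shows that every linear algebraic group occurs, up to the unavoidable scalars (Main Theorem iii). Its starting point is the theorem of Gordeev and Popov [14] on automorphism groups of algebras. Related realization results concern simple groups fixing polynomials [15] and permutation groups acting on infinite dimensional tensor spaces [16]. Here a single finite dimensional tensor of prescribed symmetry is required.

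## 2 Schur function series and formal characters

### 2.1 Basic notions

We use the conventions of [17]. A Schur function is written $s_\lambda$ or $\{\lambda\}$, the Littlewood–Richardson coefficients are $C^\gamma_{\alpha\mu}$, and plethysm is written $f[g]$. The Schur functions are orthonormal. The power sums are orthogonal, with $\|p_\rho\|^2=z_\rho$. The irreducible character $\chi^\lambda$ of the symmetric group has degree $f^\lambda$, and

$$\mathrm{ct}(\lambda)=\sum_{(i,j)\in\lambda}(j-i).$$

Throughout, $\pi$ is a partition of $d\ge1$, $V=\mathbb C^n$ with $n\ge1$, and $H_T\subset GL(V)$ is the stabilizer of $T\in S_\pi V$. The group $H_T$ always contains the group $\mathbb Z_d$ of scalar $d$-th roots of unity.

### 2.2 The series $L_\pi$

Put

$$L_\pi=\sum_{j\ge0}(-1)^je_j[s_\pi]=\exp\Big(-\sum_{j\ge1}\frac{p_j[s_\pi]}{j}\Big).$$

This is the inverse of the branching series $M_\pi$ of [7]. The formal characters are $((\lambda))=\{\lambda/L_\pi\}$, and $((\lambda))(g)$ denotes the value at the eigenvalues of $g\in GL(n)$. Since skewing is adjoint to multiplication,

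$$\sum_\lambda((\lambda))(x)\,s_\lambda(z)=L_\pi(z)\sum_\mu s_\mu(x)s_\mu(z).\tag{2.1}$$

We abbreviate $((\gamma/\alpha))=\sum_\mu C^\gamma_{\alpha\mu}((\mu))$.

### 2.3 A kernel from the coproduct

For two alphabets $u,y$, define integers $k_{\alpha\beta}$ by

$$K_\pi(u,y)=\frac{L_\pi(u,y)}{L_\pi(u)}=\sum_{\alpha,\beta}(-1)^{j(\alpha,\beta)}k_{\alpha\beta}\,s_\alpha(u)s_\beta(y),\qquad j(\alpha,\beta)=\frac{|\alpha|+|\beta|}{d}.\tag{2.2}$$

Only integral values of $j$ occur. The number $k_{\alpha\beta}$ is the multiplicity of $s_\alpha(u)s_\beta(y)$ in $e_j[s_\pi(u,y)-s_\pi(u)]$, and so is nonnegative. The coproduct formula of [7], in its version for $L_\pi$, reads

$$K_\pi(u,y)=L_\pi(y)\prod_{\xi,\eta\ne0}\Big(\sum_\sigma(-1)^{|\sigma|}s_\sigma[s_\xi](u)\,s_{\sigma'}[s_\eta](y)\Big)^{C^\pi_{\xi\eta}}.$$

The kernel does not depend on $n$.

## 3 Modification rules

### 3.1 The general rule

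Call $\mu$ *standard* if it has at most $n$ parts. Let $\lambda$ have length $\ell>n$. For a subset $I=\{i_1<\dots<i_n\}$ of $\{1,\dots,\ell\}$ with complement $\{j_1<\dots<j_{\ell-n}\}$, set

$$\gamma^I_a=\lambda_{i_a}-i_a+a,\qquad\beta^I_b=\lambda_{j_b}-j_b+n+b,\qquad e(I)=\sum_a(i_a-a).$$

Both sequences are weakly decreasing, and $\beta^I$ is a partition. Call $I$ *admissible* if $\gamma^I_n\ge0$.

**Theorem 3.1 (Main Theorem i):** *On $GL(n)$, and hence on every $H_T$,*

$$((\lambda))=\sum_{I\ \mathrm{admissible}}\ \sum_\alpha(-1)^{e(I)+j(\alpha,\beta^I)}\,k_{\alpha\beta^I}\,((\gamma^I/\alpha)).\tag{3.1}$$

*Only standard characters appear on the right. Every linear relation among formal characters that holds on $GL(n)$ is a linear combination of the relations (3.1).*

**Proof:** Take $n$ variables $x$ and $\ell$ variables $z=(u,y)$, where $u$ consists of the first $n$. With $\delta=(\ell-1,\dots,0)$ and $a_\delta$ the Vandermonde determinant, put

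$$J(f)=a_\delta^{-1}\sum_{w\in S_\ell}\mathrm{sgn}(w)\,w(z^\delta f).$$

This operator is linear over symmetric functions of $z$. Antisymmetrizing first over $S_n\times S_{\ell-n}$ gives

$$J\big(s_\gamma(u)s_\beta(y)\big)=a_{(\gamma,\beta)+\delta}/a_\delta.\tag{3.2}$$

In particular $J(s_\mu(u))=s_\mu(z)$ for standard $\mu$. For other $\mu$ we have $s_\mu(x)=0$. Applying (2.1) in the alphabet $z$, and then in the alphabet $u$, therefore yields

$$\begin{aligned}\sum_\nu((\nu))(x)s_\nu(z)&=J\Big(K_\pi(u,y)\,L_\pi(u)\sum_\mu s_\mu(x)s_\mu(u)\Big)\\&=J\Big(K_\pi(u,y)\sum_{\mu\ \mathrm{standard}}((\mu))(x)\,s_\mu(u)\Big).\end{aligned}$$

Insert (2.2) and expand $s_\alpha(u)s_\mu(u)$. The expression (3.2) equals $\pm s_\lambda$ exactly when $(\gamma,\beta)+\delta$ is a rearrangement of $\lambda+\delta$. This means that $(\gamma,\beta)=(\gamma^I,\beta^I)$ for a unique admissible $I$, and the sign is then $(-1)^{e(I)}$. Comparing coefficients of $s_\lambda(z)$ proves (3.1).

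Since $((\mu))$ equals $s_\mu$ plus terms of lower degree, the standard formal characters are linearly independent on $GL(n)$. This proves the last assertion. □

**Example 3.2:** For $\pi=(1^3)$ and a single variable $y$,

$$K_\pi=\prod_{a<b}(1-yu_au_b)=1-y\{11\}+y^2\{211\}-\cdots.$$

Take $n=4$ and $\lambda=(21^4)$. The set $I=\{1,2,3,4\}$ contributes $-((2111/11))$. The set $\{1,2,3,5\}$ contributes $-((211/211))$, and the other sets contribute nothing. Thus

$$((21^4))=-((21))-((111))-((0)).$$

The value at the identity is $-20-3-1=-24$, as in the branching table of [7]. Further cases are listed in Appendix A.

### 3.2 Dependence on the canonical form

The standard characters may satisfy more relations on $H_T$. In any ordered basis of $V$, the weights of the nonzero components of $T$ form a set $\Omega\subset\mathbb Z^n$. We call such a set a *support* of $T$.

**Proposition 3.3:** *Let $f=\sum_\nu f_\nu x^\nu$ be a linear combination of standard formal characters. Then $f$ vanishes on $H_T$ if and only if $\sum_{\nu\in C}f_\nu=0$ for every support $\Omega$ of $T$ and every coset $C$ of $\mathbb Z\Omega$ in $\mathbb Z^n$. In particular, for given $\pi$ and $n$ there are only finitely many different systems of modification rules.*

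**Proof:** The group $H_T$ contains the semisimple part of each of its elements, so it is enough to test $f$ on diagonalizable elements. In a basis with support $\Omega$, the diagonal elements of $H_T$ form the group

$$\{x:\ x^\omega=1\ \text{ for all }\omega\in\Omega\}.$$

Its character group is $\mathbb Z^n/\mathbb Z\Omega$, and distinct characters are linearly independent. This gives the criterion. The last statement holds because $S_\pi V$ has finitely many weights. □

**Example 3.4:** Let $T=e_1\wedge e_2\wedge e_3$ and $n=4$. Every support contains a permutation of $(1,1,1,0)$, and each such permutation is a support by itself. So $f$ vanishes on $H_T$ exactly when it is divisible by

$$\prod_{a<b<c}(1-x_ax_bx_c)=1-\{111\}+\{2211\}-\{3222\}+\{3333\}.$$

Together with (3.1), this describes all linear relations among the formal characters of $H_{1^3}(4)$.

### 3.3 The rule for Littlewood complexes

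For a vector space $E$, the tensor $T$ defines a map

$$S_\pi E\longrightarrow S_\pi E\otimes S_\pi V\subset\mathrm{Sym}^d(E\otimes V).$$

Its Koszul complex is functorial in $E$, and so decomposes as

$$\mathcal K(E)=\textstyle\bigwedge^\bullet(S_\pi E)\otimes\mathrm{Sym}(E\otimes V)=\bigoplus_\lambda S_\lambda E\otimes\mathcal L^\lambda.$$

Following [5], we call $\mathcal L^\lambda$ the Littlewood complex. It is a complex of $H_T$-modules with Euler characteristic $((\lambda))$. Its zeroth homology is the quotient of $S_\lambda V$ by the tensors containing $T$ as a factor.

**Proposition 3.5:** *Let $\lambda$ have length $\ell>n$. Each irreducible $H_T$-module has multiplicity in $H_i(\mathcal L^\lambda)$, as a composition factor, at most its multiplicity in*

$$\bigoplus_{I,\alpha,\mu}H_{i+e(I)-j(\alpha,\beta^I)}(\mathcal L^\mu)^{\oplus\,k_{\alpha\beta^I}C^{\gamma^I}_{\alpha\mu}},$$

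*where $I$ is admissible and $\mu$ is standard.*

**Proof:** Let $\dim E=\ell$. Let $0\to R\to E\to Q\to0$ be the tautological sequence on the Grassmannian of rank $n$ quotients of $E$. Bott's theorem [11, Corollary 4.1.9] says that $S_\lambda E$ occurs in the cohomology of $S_\gamma Q\otimes S_\beta R$ exactly when $(\gamma,\beta)=(\gamma^I,\beta^I)$ for some $I$. It then occurs once, in degree $e(I)$. Also, for standard $\mu$, the bundle $S_\mu Q$ has sections $S_\mu E$ and no higher cohomology.

Since $\dim V=n$, the Koszul complex of bundles

$$\textstyle\bigwedge^\bullet(S_\pi E)\otimes\mathrm{Sym}(Q\otimes V)$$

therefore has acyclic terms, and its global sections form $\mathcal K(E)$. Its differential kills $\Xi=\ker(S_\pi E\to S_\pi Q)$. Filter the complex by powers of the ideal generated by $\Xi$. The $j$-th quotient, shifted by $j$ in homological degree, is

$$\textstyle\bigwedge^j\Xi\otimes\mathcal K(Q)=\bigoplus_{\mu\ \mathrm{standard}}\bigwedge^j\Xi\otimes S_\mu Q\otimes\mathcal L^\mu.$$

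By (2.2), $\bigwedge^j\Xi$ has an equivariant filtration with quotients $S_\alpha Q\otimes S_\beta R$, where $j(\alpha,\beta)=j$, each occurring $k_{\alpha\beta}$ times. Now take the $S_\lambda E$-component of the long exact sequences in hypercohomology and apply Bott's theorem. □

Thus the signs in (3.1) are parities of shifts in homological degree.

## 4 Formal characters of large weight

### 4.1 The asymptotic formula

From now on $d\ge3$. Fix $g\in GL(n)$, and put

$$t=\operatorname{tr}g,\qquad c=\frac{f^\pi}{d!},\qquad\kappa=\frac{\mathrm{ct}(\pi)}{d},\qquad r=\Big(\frac N{cd}\Big)^{1/d},\qquad\tau=\max_{\omega^d=-1}\operatorname{Re}(t\omega).$$

Define an amplitude and a bounded oscillating factor by

$$A_N=\frac{c^{N/d}\,e^{\tau r}}{d\,\Gamma(N/d+1)},\qquad W_N=e^{-\tau r}\sum_{\omega^d=-1}\omega^{-N}e^{t\omega r}.$$

We give the partitions $\lambda$ of $N$ their Plancherel probabilities $(f^\lambda)^2/N!$.

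**Theorem 4.1 (Main Theorem ii):** *As $N\to\infty$,*

$$\frac{((\lambda))(g)}{f^\lambda A_N}-W_N\exp\Big(\frac{2\kappa\,\mathrm{ct}(\lambda)}{N}-\kappa^2\Big)\longrightarrow0\quad\text{in probability.}$$

We use the following form of Kerov's theorem [12, Section 6]. The variable $Z=\sqrt2\,\mathrm{ct}(\lambda)/N$ is asymptotically standard normal, and for each fixed $m$,

$$\Big(\frac N{\sqrt2}\Big)^m\frac{\chi^\lambda(2^m1^{N-2m})}{f^\lambda}-\mathrm{He}_m(Z)\longrightarrow0\quad\text{in probability.}\tag{4.1}$$

Here the Hermite polynomials are defined by $\sum_m\mathrm{He}_m(Z)a^m/m!=e^{aZ-a^2/2}$.

A hat on a polynomial or series will mean that its coefficients are replaced by their absolute values. Constants may depend on $\pi$ and $g$. Let $\vartheta$ be the least positive angle with $e^{id\vartheta}=-1$.

**Lemma 4.2:** *There is a constant $C$ such that, for all $N\ge1$ and all polynomials $P$,*

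$$\big|[z^N]\,P(z)e^{tz-cz^d}\big|\le CA_N\hat P(r).$$

*For each fixed $m$,*

$$[z^N]\,z^{dm}e^{tz-cz^d}=(-r^d)^mA_N\big(W_N+o(1)\big).$$

**Proof:** Use Cauchy's formula on the circle $|z|=r$, divided into the $d$ arcs $z=r\omega e^{i\phi}$ with $\omega^d=-1$ and $|\phi|\le\vartheta$. On such an arc,

$$z^{-N}e^{tz-cz^d}=r^{-N}e^{N/d}\,\omega^{-N}e^{t\omega r}\,\exp\Big(\frac Nd\big(e^{id\phi}-1-id\phi\big)+t\omega r\big(e^{i\phi}-1\big)\Big).$$

Put $\phi=s/\sqrt N$. Since $d\ge3$, we have $r/\sqrt N\to0$. The last factor therefore tends to $e^{-ds^2/2}$. Its modulus is at most $e^{-c_0s^2+C_0|s|}$ for some positive constants $c_0,C_0$. Both claims now follow from dominated convergence and Stirling's formula. □

**Proof of Theorem 4.1:** Put $t_j=\operatorname{tr}g^j$. By (2.1),

$$\sum_\lambda((\lambda))(g)\,s_\lambda=\exp\Big(\sum_j\frac{t_jp_j-p_j[s_\pi]}{j}\Big)=e^{tp_1-cp_1^d}\,e^{\Phi},$$

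where every monomial of $\Phi$ contains some $p_j$ with $j\ge2$. Write $e^\Phi=\sum_\rho P_\rho(p_1)p_\rho$. Here $\rho$ runs over partitions with no part equal to $1$, and each $P_\rho$ is a polynomial. The component of degree $N$ of our series is $\sum_{k=0}^NF_{N,k}$, where

$$F_{N,k}=\sum_{|\rho|=k}\Big([z^N]\,z^kP_\rho(z)e^{tz-cz^d}\Big)\,p_\rho\,p_1^{N-k}.$$

*A uniform bound.* For $1\le k\le N$ and $|\rho|=k$, we have $z_\rho\le k^{\ell(\rho)}$ and $(N-k)!/N!\le(e/N)^k$. Put $\epsilon=r\sqrt{e/N}$, which tends to $0$. Lemma 4.2 gives

$$\frac{\|F_{N,k}\|}{A_N\sqrt{N!}}\le C\sum_{|\rho|=k}\epsilon^k\hat P_\rho(r)\,k^{\ell(\rho)/2}\le C\,2^{-k}\exp\hat\Phi,\tag{4.2}$$

where $\hat\Phi$ is evaluated at $p_1=r$ and $p_j=(2\epsilon)^j\sqrt k$ for $j\ge2$. For large $N$, its terms are bounded as follows.

1. The terms $t_jp_j/j$ with $j\ge2$ total $O(\epsilon^2\sqrt k)$, since $t_j$ grows at most exponentially.
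2. Consider a monomial $p_1^{d-|\sigma|}p_\sigma$ of $s_\pi$, where $\sigma$ is nonempty and has no part $1$. It contributes $O(N^{1-|\sigma|/2}k^{\ell(\sigma)/2})$. This is $O(\sqrt k)$, because $|\sigma|\ge2\ell(\sigma)$ and $k\le N$.
3. The terms $p_j[s_\pi]/j$ with $j\ge2$ total $O(\epsilon^{2d}k^{d/2})=O(N^{2-d}k^{d/2})$. This is $O(\sqrt k)$, because $d\ge3$ and $k\le N$.

Hence, uniformly for large $N$ and $1\le k\le N$,

$$\|F_{N,k}\|\le C\,2^{-k}e^{C'\sqrt k}\,A_N\sqrt{N!}.\tag{4.3}$$

*The terms with fixed $k$.* When $k$ is fixed, all the contributions just listed tend to zero except the one with $\sigma=(2)$. The estimate (4.2) shows that we may discard the others from $\Phi$, with an error $o(A_N\sqrt{N!})$ in $F_{N,k}$.

Since $\chi^\pi(21^{d-2})=f^\pi\mathrm{ct}(\pi)/\binom d2$, the surviving term of $\Phi$ is $-cd\kappa\,p_1^{d-2}p_2$. So $F_{N,k}$ is negligible for odd $k$. For $k=2m$, the second part of Lemma 4.2 and the identity $cdr^d=N$ give, in norm,

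$$F_{N,2m}=A_NW_N\,\frac{(\kappa N)^m}{m!}\,p_2^mp_1^{N-2m}+o\big(A_N\sqrt{N!}\big).\tag{4.4}$$

*Conclusion.* For any $F=\sum_{|\lambda|=N}b_\lambda s_\lambda$, the Plancherel mean of $|b_\lambda/f^\lambda|^2$ is $\|F\|^2/N!$. By (4.3) and (4.4), the difference

$$\frac{((\lambda))(g)}{f^\lambda A_N}-W_N\sum_{m\le M}\frac{(\kappa N)^m}{m!}\,\frac{\chi^\lambda(2^m1^{N-2m})}{f^\lambda}$$

therefore tends to zero in mean square when first $N\to\infty$ and then $M\to\infty$.

By (4.1), the sum may be replaced by $\sum_{m\le M}(\sqrt2\kappa)^m\mathrm{He}_m(Z)/m!$. As $M\to\infty$, this converges to $e^{\sqrt2\kappa Z-\kappa^2}$, uniformly for bounded $Z$. The variables $Z$ are bounded in probability and $|W_N|\le d$, so the theorem follows. □

### 4.2 Signs, and the failure of one-term rules

At $g=1$ the dominant roots are $\omega=e^{\pm i\vartheta}$, and

$$W_N=2\cos\phi_N+o(1),\qquad\phi_N=nr\sin\vartheta-N\vartheta.$$

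**Corollary 4.3:** *Let $N\to\infty$ with $|\cos\phi_N|$ bounded away from zero. With probability tending to $1$, the formal dimension $((\lambda))(1)$ has the sign of $\cos\phi_N$ and absolute value $N!^{1/2-1/d}e^{O(N)}$.*

*For every $T$, the expansion of such a $((\lambda))$ in irreducible characters of $H_T$ has at least $N!^{1/2-1/d}e^{-O(N)}$ terms, counted with multiplicity after all cancellation. In particular, no tensor of degree $d\ge3$ admits a rule reducing each formal character to $0$ or to plus or minus one irreducible character.*

**Proof:** If $p(N)$ is the number of partitions of $N$, then

$$\sqrt{N!}/p(N)\le f^\lambda\le\sqrt{N!}$$

with probability at least $1-1/p(N)$. Also $A_N=N!^{-1/d}e^{O(N)}$. The first assertion now follows from Theorem 4.1.

Each irreducible constituent of $((\lambda))$ is a subquotient of some $V^{\otimes k}$ with $k\le N$. It therefore has dimension at most $n^N$, which gives the second assertion.

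Finally, $\phi_{N+1}-\phi_N\to-\vartheta$. So the hypothesis on $\cos\phi_N$ can be met by at least one of any two consecutive large values of $N$. □

**Example 4.4:** Take $n=1$, $\pi=(d)$ and $T\ne0$. In weights divisible by $d$, the complex $\mathcal K(E)$ computes the syzygies of the $d$-th Veronese embedding. Theorem 4.1 then gives, for almost all $\lambda$, an asymptotic formula for the alternating sum of the multiplicities of $S_\lambda E$ in those syzygies.

## 5 Which groups occur as $H_\pi$

**Theorem 5.1 (Main Theorem iii):** *Let $|\pi|=d\ge3$, and let $G$ be any complex linear algebraic group. For every sufficiently large $n$ there is a tensor $T\in S_\pi\mathbb C^n$ with $H_T\cong G\times\mathbb Z_d$.*

The bound $d\ge3$ is sharp. For $d\le2$ and $n\ge2$ we have $\dim S_\pi\mathbb C^n<n^2$, so no stabilizer is finite.

### 5.1 Rigid tensors

It is convenient to work on the dual space $X=V^*$. A tensor of type $\pi$ is then an $S_d$-equivariant linear map $T:X^{\otimes d}\to S^\pi$, where $S^\pi$ is the Specht module.

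For $x\in X$, let $\mathrm{rk}_T(x)$ be the rank of the linear map

$$x'\longmapsto T(x,x',\cdot,\dots,\cdot).$$

This rank is subadditive in $x$ and in $T$, and it is invariant under $H_T$.

We say that $T$ has *width* at most $k$ if it is pulled back from a quotient of $X$ of dimension at most $k$. In that case $\mathrm{rk}_T\le k$ everywhere.

**Lemma 5.2:** *Fix $k$, and let $m$ be large. A general tensor $T_0$ of type $\pi$ on $U=\mathbb C^m$ has the following properties.*

*(a) $\mathrm{rk}_{T_0}(u)>2k$ for all $u\ne0$.*

*(b) If $h\in GL(U)$ and $hT_0-T_0$ has width at most $2k$, then $h\in\mathbb Z_d$.*

**Proof:** Since $d\ge3$, there is $c_1>0$ such that $\dim S_{\pi/1}F\ge c_1m^2$ whenever $\dim F\ge m/2$ and $m$ is large.

Suppose that (a) fails at $u$. Then $T_0(u,U_1,\dots,U_1)=0$ for some subspace $U_1$ of codimension $2k+1$ not containing $u$. This imposes $\dim S_{\pi/1}U_1\ge c_1m^2$ independent linear conditions on $T_0$. The pairs $(u,U_1)$ depend on only $O(m)$ parameters, so (a) holds for general $T_0$.

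Property (a) implies (b) for scalar $h$. Now let $h$ be nonscalar, acting on $E=U^*$, and put

$$s=\min_{\zeta\in\mathbb C}\operatorname{rank}(h-\zeta),\qquad1\le s\le m-1.$$

Choose a maximal list $e_1,\dots,e_a$ for which the $2a$ vectors $e_i,he_i$ are linearly independent, and let $Y$ be their span.

We claim that $2a\ge s$. This is clear if $\dim E/Y\le1$. Otherwise, maximality gives $he\equiv\zeta(e)e\pmod Y$ for each $e\notin Y$. Comparing two vectors that are independent modulo $Y$ with their sum shows that $\zeta(e)$ is a constant $\zeta$. The image of $h-\zeta$ then lies in $Y$, which proves the claim.

Let $b=\min(a,\lfloor m/4\rfloor)$, so that $b\ge s/5$. Let $B$ be the span of $e_1,\dots,e_b$, and choose a complement $E'\supset B$ to $hB$ in $E$. The space $F=E'\cap h^{-1}E'$ has dimension at least $m/2$ and meets $B$ trivially.

Consider the part of $S_\pi(B\oplus F)$ of degree one in $B$, which is isomorphic to $B\otimes S_{\pi/1}F$. It lies in $S_\pi E'$. However, $h$ maps it injectively into the part of $S_\pi(hB\oplus E')$ of degree one in $hB$. So $h-1$ is injective on it, and $h-1$ has rank at least $c_1sm^2/5$ on $S_\pi E$.

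The maps $h$ with a given $s$ depend on at most $2sm+1$ parameters. The tensors $S$ of width at most $2k$ depend on $O(m)$ parameters. For each pair $(h,S)$, the solutions of $hT_0-T_0=S$ have codimension at least $c_1sm^2/5$. For large $m$ this exceeds the number of parameters for every $s\ge1$. Hence (b) holds for general $T_0$. □

### 5.2 Proof of Theorem 5.1

By the theorem of Gordeev and Popov [14], there is a nonzero finite dimensional algebra $A$, not necessarily associative, with $\mathrm{Aut}(A)\cong G$. Put

$$D=3\dim A+d,\qquad q=2D+1.$$

Let $W$ be the direct sum of copies $A_1,\dots,A_q$ of $A$ and copies $A_1^*,\dots,A_q^*$ of $A^*$.

*The construction.* Consider the following lists of $d$ spaces, each carrying a multilinear form.

- For each pair $i,j$, take $A_i$, $A_j^*$ and $d-2$ lines with basis vectors $u_{ij}^1,\dots,u_{ij}^{d-2}$. The form is $\langle a,\alpha\rangle$ times the product of the coordinates on the lines.
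- Take $A_1,A_2,A_1^*$ and $d-3$ lines with chosen basis vectors. The form is $\langle aa',\alpha\rangle$ times the product of the coordinates on the lines.

Each line is used in only one list. Let $U'$ be the direct sum of the lines, and fix $0\ne\varepsilon\in S^\pi$.

Define a tensor $T_1$ on $W\oplus U'$ as follows. On the tensor product of the spaces in a list, it is the given form times $\varepsilon$. Extend it by $S_d$-equivariance, and let it vanish on all other products of summands. This is well defined, because the entries of a list are distinct and different lists have different sets of entries.

Put $k=\dim(W\oplus U')$. Enlarge $U'$ to $U=U'\oplus U''$, of any sufficiently large dimension, and choose $T_0$ on $U$ as in Lemma 5.2. Pull both tensors back to $X=W\oplus U$ by the projections, and set

$$T=T_0+T_1.$$

The group $G$ acts on $W$, acts trivially on $U$, and fixes $T$. Hence $G\times\mathbb Z_d\subset H_T$.

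*Two rank estimates.* Complete the chosen basis of $U'$ by a basis of $U''$. Each basis vector $u$ occurs in at most one list, so

$$\mathrm{rk}_{T_1}(u)\le D.\tag{5.1}$$

On the other hand,

$$\mathrm{rk}_{T_1}(w)\ge q\qquad\text{for }0\ne w\in W.\tag{5.2}$$

To see this, suppose that $w$ has a nonzero component $w_i\in A_i$. Choose $\alpha\in A^*$ with $\langle w_i,\alpha\rangle\ne0$, and let $\alpha_j$ be its copy in $A_j^*$. Then

$$T_1(w,u^1_{ij'},\alpha_j,u^2_{ij},\dots,u^{d-2}_{ij})\ne0\quad\Longleftrightarrow\quad j=j'.$$

So the $q$ maps $T_1(w,u^1_{ij'},\cdot,\dots,\cdot)$ are linearly independent. The case of a nonzero component in some $A_j^*$ is symmetric.

*The stabilizer.* Let $g\in H_T$. We have $\mathrm{rk}_T\le k$ on $W$, while Lemma 5.2(a) gives $\mathrm{rk}_T>k$ outside $W$. So $g$ preserves $W$ and induces a map $h$ on $X/W=U$.

The identity $gT_0-T_0=T_1-gT_1$ shows that $hT_0-T_0$ has width at most $2k$. Thus $h\in\mathbb Z_d$ by Lemma 5.2(b). After dividing $g$ by this scalar, we may assume that $h=1$. Then $g$ fixes $T_0$, and hence also $T_1$.

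For a basis vector $u$ of $U$, the difference $gu-u$ lies in $W$. By (5.1) its $T_1$-rank is at most $2D<q$, so by (5.2) it is zero. Thus $g$ fixes $U$ pointwise.

It follows that $g$ preserves each of the bilinear maps

$$(w,w')\longmapsto T_1(w,w',u^1_{ij},\dots,u^{d-2}_{ij})$$

on $W$. The radical of this map is the sum of all summands of $W$ other than $A_i$ and $A_j^*$. Each summand is an intersection of such radicals, so $g$ preserves each summand.

The pairings now force $g$ to act by one map $\gamma$ on all the $A_i$, and by the contragredient of $\gamma$ on all the $A_j^*$. The form attached to the last list gives $\gamma\in\mathrm{Aut}(A)$. Therefore $H_T=G\times\mathbb Z_d$. □

## 6 Conclusions

Theorem 3.1 and Proposition 3.3 determine all linear relations among the formal characters, for every symmetry type, dimension and tensor. The same kernel that governs their products also governs their modification.

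Degree three marks a change in two respects. The one-term rules of the classical groups give way to expansions of factorial size, whose typical value is given by Theorem 4.1. The short list of stabilizers of vectors and bilinear forms gives way, up to scalars, to all linear algebraic groups.

We have not settled the question of [10] in full. Proposition 3.5 bounds the homology of every Littlewood complex by that of the standard ones, and Theorem 4.1 estimates its Euler characteristic. Neither determines the separate homology groups. By Example 4.4, doing so would include a determination of all syzygies of the Veronese embeddings.

## Appendix A Table for $H_{1^3}(4)$

The following instances of (3.1) have $\pi=(1^3)$ and $n=4$. Subscripts are values at the identity. They agree with the branching table for $H_{1^3}(4)$ in [7].

| Formal character | Standard form |
|---|---|
| $((1^5))_{-6}$ | $-((11))_6$ |
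| $((1^6))_{-3}$ | $-((111))_3$ |
| $((21^4))_{-24}$ | $-((21))_{20}-((111))_3-((0))_1$ |
| $((2^21^3))_{-32}$ | $-((22))_{20}-((211))_{11}-((1^4))_{-3}-((1))_4$ |
| $((2^31^2))_{-8}$ | $-((221))_{14}-((21^3))_{-12}-((11))_6$ |
| $((2^21^4))_{-12}$ | $-((221))_{14}-((21^3))_{-12}-((2))_{10}$ |
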